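\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^{d-1}}
\newcommand{\K}{\mathcal K}
\newcommand{\Q}{\mathbf Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\|#1\|}

\title[Short Cauchy Theory for the Boltzmann Equation with Mass Exchange]
{A Short Proof of Existence and Uniqueness for the Homogeneous Boltzmann Equation with Mass Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

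\begin{abstract}
We give a short proof of the theorem of Luo and Liu on global existence, moment propagation, and uniqueness for the spatially homogeneous Boltzmann equation with continuous mass exchange, for cut-off hard potentials and bounded exchange rates. In the variable $z=\sqrt m\,v$, the one-particle collision Jacobian does not degenerate at extreme mass ratios, and sets of bounded mass and energy have finite volume. A single estimate of the gain term then gives both the $L^1$ density of the collision operator and, through a linear Gronwall inequality, the weak compactness of explicit Euler approximations. No separate estimate of the small-mass population is needed. The argument also proves more: the exchange rate need not be continuous or symmetric, and kinetic energy is conserved without any higher moment.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the classical Boltzmann equation, a collision changes the velocities of two particles and leaves their masses alone. Degond and Liu \cite{DL} proposed a model with discrete masses in which the pair also redistributes its total mass, while conserving momentum and kinetic energy. Luo and Liu \cite{LL1} developed the Cauchy theory of its spatially homogeneous version with a continuous mass variable.

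Their main theorem \cite[Theorem~2.2]{LL1} concerns a cut-off kernel $E^\gamma b$ with $0<\gamma<1$, and a bounded, continuous, symmetric exchange rate. It provides a global $L^1$ solution for every datum with finite number, mass, and energy. An energy moment of order $1+\delta$ propagates and implies energy conservation. A moment of order $1+\gamma$ implies uniqueness among solutions whose energy never exceeds its initial value. Unbounded rates, which we do not consider, are treated locally in time in \cite[Section~8]{LL1} and globally, under regular variation, in \cite{LL2}. The latter paper takes its approximate solutions from the theorem just described. We know of no earlier proof of that theorem besides the original one.

Most of the work in \cite{LL1} goes into existence. Its central idea, which we keep, is to estimate the gain into a small set by freezing one incoming particle and changing variables in the other. In mass--velocity variables, the Jacobian of this map tends to zero with the ratio of the two incoming masses, and the energy does not confine the velocities of light particles. For these reasons \cite{LL1} begins with a nonlinear bootstrap for the population near $m=0$, on which a second bootstrap for uniform integrability depends.

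Our main observation is that both degeneracies come from the reference measure $dm\,dv$, and disappear for $dm\,dz$ with $z=\sqrt m\,v$. The sets $\{m+|z|^2\le R\}$ have finite volume. If $\theta$ and $\alpha$ are the incoming and outgoing mass fractions, the one-particle Jacobian is at least
\[
 \alpha\,|\alpha-\theta|^d .
\]
It is therefore enough to discard a short set of values of $\alpha$, and the cost of doing so does not depend on where the particles are. This leads to a gain estimate which is linear in $\int(f-L)_+$, and uniform integrability follows from Gronwall's lemma.

The remaining steps of the construction are also shorter. Applied to null sets, the gain estimate shows that the collision operator has a density, so the two-particle collision diffeomorphism is not needed. We approximate by explicit Euler polygons, so no truncated equation has to be solved. Weak $L^1$ convergence passes directly through bounded measurable kernels, so no kernel has to be regularized. Finally, the test function $\min\{m|v|^2,R\}$ shows that no solution loses energy. As a result, higher moments need not be estimated on the approximations.

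Several tools come from earlier work. Mass-weighted velocities are classical in mechanics, and the corresponding weight $m^{d/2}$ appears in the entropy of \cite{DL}. Gain estimates were used in place of entropy for inelastic collisions in \cite{MMR}. Peano's method with a measure of weak noncompactness goes back to \cite{CLM}, and time discretizations of the Boltzmann equation were studied in \cite{MW}. For the classical equation, the fact that energy cannot decrease is proved in \cite{MW,Lu}. Our proofs of moment propagation and uniqueness are condensed forms of those in \cite[Section~7]{LL1}; the weighted $L^1$ cancellation behind uniqueness is classical \cite{Ark,DiB}. All of these arguments are given in full. Apart from elementary measure theory and functional analysis, we quote only the Dunford--Pettis theorem.

Section~\ref{sec:model} describes the model and states the theorem. Section~\ref{sec:operator} contains the gain estimate, and Section~\ref{sec:existence} constructs the solution. Section~\ref{sec:moments} treats the moments. Section~\ref{sec:unique} proves uniqueness and assembles the theorem.

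\section{Model, assumptions, and main result}\label{sec:model}

Let $d\ge1$ and $X=(0,\infty)\times\R^d$. A particle $x=(m,v)\in X$ has energy $e=m|v|^2$, and we set $W=1+m+e$. The number, mass, and energy of a density $g\ge0$ are
\[
 M_0(g)=\int_Xg\,dx,\qquad M_1(g)=\int_Xmg\,dx,\qquad M_2(g)=\int_Xeg\,dx .
\]
We write $r\wedge s=\min\{r,s\}$, and $|A|$ denotes Lebesgue measure.

\subsection{Collision geometry}
A collision is a point $(x,x_1,\alpha,\omega)$ of $\Gamma=X^2\times(0,1)\times\Sph$. Integrals over $\Gamma$ are taken against $dx\,dx_1\,d\alpha\,d\omega$. With
\[
 S=m+m_1,\quad \theta=\frac mS,\quad V=\theta v+(1-\theta)v_1,\quad u=v-v_1,\quad R_\omega=I-2\omega\otimes\omega,
\]
the outgoing particles $x'=(m',v')$ and $x_1'=(m_1',v_1')$ are
\begin{equation}\label{eq:rule}
\begin{aligned}
 m'&=\alpha S,& v'&=V+(1-\alpha)\sqrt{\tfrac{\theta(1-\theta)}{\alpha(1-\alpha)}}\,R_\omega u,\\
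 m_1'&=(1-\alpha)S,& v_1'&=V-\alpha\sqrt{\tfrac{\theta(1-\theta)}{\alpha(1-\alpha)}}\,R_\omega u.
\end{aligned}
\end{equation}
The values of a function $\psi$ at $x,x_1,x',x_1'$ are written $\psi,\psi_1,\psi',\psi_1'$, and
\[
 \Delta\psi=\psi'+\psi_1'-\psi-\psi_1 .
\]
The relative energy is $E=mm_1|u|^2/S$. Both $e+e_1$ and $e'+e_1'$ equal $S|V|^2+E$, so
\begin{equation}\label{eq:invariants}
 \Delta1=\Delta m=\Delta e=0,\qquad E\le e+e_1 .
\end{equation}

\subsection{Kernel assumptions}
We work under two hypotheses.
\begin{itemize}
\item[(K1)] The exchange rate $a=a(m,m_1,\alpha)\ge0$ is bounded and Borel.
\item[(K2)] The collision kernel is $B=E^\gamma b(\omega\cdot u/|u|)$, where $0<\gamma<1$, the function $b\ge0$ is Borel, and $\norm b_{L^1}:=\int_{\Sph}b(\omega\cdot\omega_0)\,d\omega<\infty$ for a unit vector $\omega_0$.
\end{itemize}
The last integral is independent of $\omega_0$. For $u=0$ we read $u/|u|$ as $\omega_0$. A Lebesgue measurable $b$ can be made Borel on a null subset of $(-1,1)$ without changing any integral. We put $\kappa=\norm a_\infty\norm b_{L^1}$.

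The conditions on the initial datum are those of \cite{LL1}.
\begin{itemize}
\item[(IC1)] $f_0\ge0$ and $\int_XWf_0\,dx<\infty$.
\item[(IC2)] $\int_Xe^pf_0\,dx<\infty$ for some $p=1+\delta>1$.
\item[(IC3)] $\int_Xe^{1+\gamma}f_0\,dx<\infty$.
\end{itemize}

\subsection{Weak solutions}
For $g\ge0$ with $\int_X Wg\,dx<\infty$ and bounded Borel $\psi$, the quadratic collision form is
\begin{equation}\label{eq:form}
 \mathcal Q(g)[\psi]=\frac12\int_\Gamma aB\,\Delta\psi\,gg_1 .
\end{equation}
It converges absolutely. Indeed, $E^\gamma\le e^\gamma+e_1^\gamma$, and H\"older's inequality gives
\begin{equation}\label{eq:rate}
 \int_Xe^\gamma g\,dx\le M_0(g)^{1-\gamma}M_2(g)^\gamma,\qquad
 \frac12\int_\Gamma aB\,gg_1\le\kappa M_0(g)^{2-\gamma}M_2(g)^\gamma .
\end{equation}
If there is a function in $L^1(X)$ whose integral against every bounded Borel $\psi$ equals $\mathcal Q(g)[\psi]$, we call it $\Q(g)$.

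\begin{definition}\label{def:solution}
A global $L^1$-integral weak solution, or briefly a solution, is a nonnegative $f\in C([0,\infty);L^1(X))$ such that, for every $T>0$, one has $f\in L^\infty(0,T;L^1(X;W\,dx))$ and $\Q(f)\in L^1(0,T;L^1(X))$, and such that the Bochner identity
\begin{equation}\label{eq:bochner}
 f(t)=f_0+\int_0^t\Q(f(s))\,ds,\qquad t\ge0,
\end{equation}
holds in $L^1(X)$. It is energy-dissipating if $M_2(f(t))\le M_2(f_0)$ for all $t\ge0$.
\end{definition}

Pairing \eqref{eq:bochner} with a bounded Borel $\psi$ gives
\begin{equation}\label{eq:test}
 \int_X\psi f(t)\,dx=\int_X\psi f_0\,dx+\int_0^t\mathcal Q(f(s))[\psi]\,ds,\qquad t\ge0 .
\end{equation}
The definition in \cite{LL1} also lists the version of \eqref{eq:test} tested against $\eta\in C_c^1([0,T))$. That version follows on multiplying by $-\eta'(t)$ and integrating by parts, so the two solution classes coincide.

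\begin{theorem}[Existence, moment laws, and uniqueness]\label{thm:main}
Assume \textnormal{(K1)}, \textnormal{(K2)}, and \textnormal{(IC1)}.
\begin{itemize}
\item[\textnormal{(i)}] There is a solution $f\in C^1([0,\infty);L^1(X))\cap C([0,\infty);L^1(X;W\,dx))$ such that, for all $t\ge0$,
\begin{gather}
 \partial_tf(t)=\Q(f(t)),\qquad
 \norm{\Q(f(t))}_{L^1}\le C_*:=4\kappa M_0(f_0)^{2-\gamma}M_2(f_0)^\gamma,\label{eq:strong}\\
 M_j(f(t))=M_j(f_0),\qquad j=0,1,2.\label{eq:conserve}
\end{gather}
In particular, $f\in W^{1,\infty}(0,\infty;L^1(X))\cap L^\infty(0,\infty;L^1(X;W\,dx))$, the integral $\int_XWf(t)\,dx$ is constant, and \eqref{eq:test} holds with an absolutely convergent collision integral.
\item[\textnormal{(ii)}] Under \textnormal{(IC2)}, put $K_p=p2^{p-1+\gamma}\kappa M_2(f_0)$. Then, for all $T>0$,
\begin{equation}\label{eq:higher}
 \sup_{0\le t\le T}\int_Xe^pf(t)\,dx\le\Bigl[M_0(f_0)+\int_Xe^pf_0\,dx\Bigr]\exp(K_pT)-M_0(f_0).
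\end{equation}
\item[\textnormal{(iii)}] Under \textnormal{(IC3)}, $f$ is the only energy-dissipating solution with datum $f_0$.
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with the original statement]
\normalfont
Theorem~\ref{thm:main} contains every assertion of \cite[Theorem~2.2]{LL1}, with the same constants. In that theorem $a$ is also assumed continuous and symmetric, \eqref{eq:strong} is obtained for almost every $t$, and conservation of $M_2$ is obtained under (IC2).
\end{remark}

\section{The collision operator in mass-weighted variables}\label{sec:operator}

\subsection{The change of variables}
Put $z=\sqrt m\,v$ and $\tilde g(m,z)=m^{-d/2}g(m,z/\sqrt m)$, so that $\tilde g\,dm\,dz=g\,dm\,dv$. The map $g\mapsto\tilde g$ is an order-preserving linear isometry of $L^1(X)$ onto itself. Once weights, kernels, and test functions are expressed in terms of $(m,z)$, it leaves all moments and the form \eqref{eq:form} unchanged. It therefore suffices to prove Theorem~\ref{thm:main} in the new variables. We drop the tildes, and \emph{for the rest of the paper}
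\[
 x=(m,z),\qquad dx=dm\,dz,\qquad e=|z|^2,\qquad W=1+m+|z|^2 .
\]
Introduce the vectors
\[
 P=\sqrt S\,V=\sqrt\theta\,z+\sqrt{1-\theta}\,z_1,\qquad
 Z=\sqrt{S\theta(1-\theta)}\,u=\sqrt{1-\theta}\,z-\sqrt\theta\,z_1 .
\]
Multiplying the velocities in \eqref{eq:rule} by $\sqrt{m'}$ and $\sqrt{m_1'}$ gives
\begin{equation}\label{eq:zrule}
 z'=\sqrt\alpha\,P+\sqrt{1-\alpha}\,R_\omega Z,\qquad
 z_1'=\sqrt{1-\alpha}\,P-\sqrt\alpha\,R_\omega Z .
\end{equation}

\begin{lemma}[Preimages of small sets]\label{lem:jacobian}
Fix $x,\alpha,\omega$. For every $L>0$ and every Borel set $A\subset X$,
\[
 \bigl|\{x_1\in X:\ |\alpha-\theta|\ge1/L,\ x'\in A\}\bigr|\le L^d|A|/\alpha .
\]
The same bound holds with $(x_1',1-\alpha)$ in place of $(x',\alpha)$.
\end{lemma}

\begin{proof}
Fix $m_1$, and hence $\theta$ and $m'$. By \eqref{eq:zrule}, the map $z_1\mapsto z'$ is affine, with linear part
\[
 J=c_1I-c_2R_\omega,\qquad c_1=\sqrt{\alpha(1-\theta)},\qquad c_2=\sqrt{(1-\alpha)\theta}.
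\]
The Cauchy--Schwarz inequality gives $c_1+c_2\le1$. Since $R_\omega$ is orthogonal,
\[
 |Jy|\ge|c_1-c_2|\,|y|\ge|c_1^2-c_2^2|\,|y|=|\alpha-\theta|\,|y|,\qquad y\in\R^d,
\]
and so $|\det J|\ge|\alpha-\theta|^d$. Let $A_\mu=\{y\in\R^d:(\mu,y)\in A\}$. By Fubini's theorem, the set in question has measure at most
\[
 L^d\int_0^\infty|A_{\alpha(m+m_1)}|\,dm_1\le L^d|A|/\alpha .
\]
The formulas for $x_1'$ are those for $x'$ with $(\alpha,R_\omega)$ replaced by $(1-\alpha,-R_\omega)$, so the same proof applies.
\end{proof}

\subsection{The gain estimate}
From now on $M_j$ stands for $M_j(f_0)$, and
\[
 \K=\{g\in L^1(X):\ g\ge0,\ M_j(g)\le M_j\text{ for }j=0,1,2\}.
\]
This set is convex, and closed by Fatou's lemma, so it is weakly closed. For $g\in\K$, the gain measure
\[
 G_g(A)=\frac12\int_\Gamma aB\,[\one_A(x')+\one_A(x_1')]\,gg_1
\]
is finite by \eqref{eq:rate}. Put $\varepsilon(L)=L^{-1}+\norm{(b-L)_+}_{L^1}$. By (K2), $\varepsilon(L)\to0$ as $L\to\infty$.

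\begin{lemma}[Gain into a set]\label{lem:gain}
There is a constant $C$ such that, for all $g\in\K$, all $L\ge1$, and all Borel sets $A\subset X$,
\begin{equation}\label{eq:gain}
 G_g(A)\le C\Bigl[\int_X(g-L)_+\,dx+\varepsilon(L)+L^{d+3}|A|\Bigr].
\end{equation}
\end{lemma}

\begin{proof}
We have $aB\le\norm a_\infty(e^\gamma+e_1^\gamma)b$. The substitution $(x,x_1,\alpha,\omega)\mapsto(x_1,x,1-\alpha,-\omega)$ preserves the measure on $\Gamma$ and the value of $b$, and it exchanges $x'$ and $x_1'$. Hence the terms with $e^\gamma$ and $e_1^\gamma$ contribute equally, and
\[
 G_g(A)\le\norm a_\infty\int_\Gamma e^\gamma b\,[\one_A(x')+\one_A(x_1')]\,gg_1 .
\]
By \eqref{eq:rate}, $\int_Xe^\gamma g\,dx$ is bounded on $\K$. It is thus enough to bound, uniformly in $x$,
\[
 I(x)=\int_X\int_0^1\int_{\Sph}\one_A(x')\,b\,g_1\,d\omega\,d\alpha\,dx_1
\]
and its analogue for $x_1'$.

For each $x_1$, the values of $\alpha$ with $\alpha<1/L$ or $|\alpha-\theta|<1/L$ form a set of length at most $3/L$. They contribute at most $3\norm b_{L^1}M_0/L$ to $I(x)$. For the other values of $\alpha$ we use
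\[
 b\,g_1=b\,(g_1-L)_++b\,(g_1\wedge L)\le b\,(g_1-L)_++(b-L)_+\,g_1+L^2 .
\]
In the first two terms we bound $\one_A$ by $1$. In the third we integrate first in $x_1$ and apply Lemma~\ref{lem:jacobian}. Altogether,
\[
 I(x)\le\frac{3\norm b_{L^1}M_0}{L}+\norm b_{L^1}\int_X(g-L)_+\,dx+M_0\norm{(b-L)_+}_{L^1}+|\Sph|\,L^{d+3}|A| .
\]
For $x_1'$, repeat the argument with $1-\alpha$ in place of $\alpha$.
\end{proof}

\subsection{The full and truncated operators}
For $n\in\mathbb N\cup\{\infty\}$, let $\mathcal Q_n$ be the form \eqref{eq:form} with $B$ replaced by $B_n=B\one_{\{E\le n\}}$. Thus $\mathcal Q_\infty=\mathcal Q$.

\begin{lemma}[The operators on $\K$]\label{lem:operator}
For $g\in\K$ and $n\le\infty$, the form $\mathcal Q_n(g)$ has a density $\Q_n(g)\in L^1(X)$, with the following properties.
\begin{itemize}
\item[\textnormal{(a)}] $\norm{\Q_n(g)}_{L^1}\le C_*$, and $\int_A\Q_n(g)\,dx\le G_g(A)$ for Borel $A\subset X$.
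\item[\textnormal{(b)}] $\norm{\Q_n(g)-\Q_N(g)}_{L^1}\le4\kappa M_0M_2N^{\gamma-1}$ for finite $N\le n$.
\item[\textnormal{(c)}] The map $\Q=\Q_\infty:\K\to L^1(X)$ is norm continuous.
\item[\textnormal{(d)}] If $n<\infty$, $\tau\ge0$, and $\tau\kappa M_0n^\gamma\le1$, then $g+\tau\Q_n(g)\in\K$.
\end{itemize}
\end{lemma}

\begin{proof}
If $|A|=0$, letting $L\to\infty$ in \eqref{eq:gain} gives $G_g(A)=0$. The gain measure formed with $B_n$ is at most $G_g$, so by the Radon--Nikodym theorem it has an integrable density $\Q_n^+(g)\ge0$. By Fubini's theorem and \eqref{eq:rate}, the loss part of $\mathcal Q_n(g)$ has the integrable density $\nu_ng$, where
\[
 \nu_n(x)=\frac{\norm b_{L^1}}2\int_X\int_0^1[a(m,m_1,\alpha)+a(m_1,m,\alpha)]\,E^\gamma\one_{\{E\le n\}}\,g_1\,d\alpha\,dx_1 .
\]
Set $\Q_n(g)=\Q_n^+(g)-\nu_ng$. The second claim of (a) is then immediate.

We estimate $L^1$ norms by testing with $|\psi|\le1$, for which $|\Delta\psi|\le4$. The first claim of (a) follows from \eqref{eq:rate}, and (b) follows from $E^\gamma\one_{\{E>N\}}\le N^{\gamma-1}(e+e_1)$. In the same way, for $g,h\in\K$ and $N<\infty$,
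\[
 \norm{\Q_N(g)-\Q_N(h)}_{L^1}\le2\kappa N^\gamma\norm{gg_1-hh_1}_{L^1(X^2)}\le4\kappa N^\gamma M_0\norm{g-h}_{L^1}.
\]
By (b), $\Q$ is a uniform limit of continuous maps, which proves (c).

Finally, $\nu_n\le\kappa M_0n^\gamma$, so $g+\tau\Q_n(g)\ge0$ in (d). For $\phi\in\{1,m,e\}$, \eqref{eq:invariants} gives $\int_X\phi\,\Q_n^+(g)\,dx=\int_X\phi\,\nu_ng\,dx<\infty$. Hence $g+\tau\Q_n(g)$ has the same three moments as $g$.
\end{proof}

\section{Uniform integrability, compactness, and global solution}\label{sec:existence}

\subsection{Uniform integrability of the Euler polygons}
Consider the integers $n\ge1$ with $\kappa M_0n^{\gamma-1}\le1$; all large $n$ qualify. Put $[s]_n=\lfloor ns\rfloor/n$ and define
\begin{equation}\label{eq:euler}
 f^n(t)=f_0+\int_0^t\Q_n\bigl(f^n([s]_n)\bigr)\,ds .
\end{equation}
This is an explicit recursion over the intervals $[k/n,(k+1)/n]$. By parts (d) and (a) of Lemma~\ref{lem:operator}, it is defined for all times, and
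\begin{equation}\label{eq:lipschitz}
 f^n(t)\in\K,\qquad\norm{f^n(t)-f^n(s)}_{L^1}\le C_*|t-s| .
\end{equation}
Set
\[
 U(L,t)=\sup_n\sup_{0\le s\le t}\int_X(f^n(s)-L)_+\,dx .
\]

\begin{proposition}[Uniform integrability]\label{prop:UI}
For every $t\ge0$, $U(L,t)\to0$ as $L\to\infty$.
\end{proposition}

\begin{proof}
The function $U$ takes values in $[0,M_0]$, is nondecreasing in $t$, and is nonincreasing in $L$. Let $D(t)=\lim_{L\to\infty}U(L,t)$.

Given $n$, $s\le t$, and $L\ge1$, take $A=\{f^n(s)>L^{d+4}\}$, so that $L^{d+3}|A|\le M_0/L$. By \eqref{eq:euler} and Lemma~\ref{lem:operator}(a),
\[
 \int_X(f^n(s)-L^{d+4})_+\,dx\le\int_Af^n(s)\,dx\le\int_Af_0\,dx+\int_0^sG_{f^n([r]_n)}(A)\,dr .
\]
Use $f_0\le(f_0-L)_++L$ in the first term on the right and \eqref{eq:gain} in the second. Taking the supremum over $n$ and $s$ gives
\[
 U(L^{d+4},t)\le\int_X(f_0-L)_+\,dx+\frac{M_0}L+C\int_0^t\Bigl[U(L,r)+\varepsilon(L)+\frac{M_0}L\Bigr]dr .
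\]
As $L\to\infty$, dominated convergence yields $D(t)\le C\int_0^tD(r)\,dr$. By Gronwall's lemma, $D=0$.
\end{proof}

\subsection{Identification of the limit}
We use the Dunford--Pettis theorem in its sequential form (see \cite[Theorem~4.30]{Bre}, combined with the Eberlein--\v Smulian theorem). It states that a bounded sequence of nonnegative functions $g^n\in L^1(X)$ has a weakly convergent subsequence if the following two conditions hold:
\begin{itemize}
\item $\sup_n\int_X(g^n-L)_+\,dx\to0$ as $L\to\infty$;
\item for every $\epsilon>0$ there is a set $Y$ of finite measure with $\sup_n\int_{X\setminus Y}g^n\,dx\le\epsilon$.
\end{itemize}
In the variables $(m,z)$, the second condition holds on all of $\K$, because
\begin{equation}\label{eq:tight}
 |\{W\le R\}|<\infty,\qquad\int_{\{W>R\}}g\,dx\le\frac{M_0+M_1+M_2}R\quad\text{for }g\in\K .
\end{equation}

\begin{proposition}[Global solution]\label{prop:existence}
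There is a map $f\in C^1([0,\infty);L^1(X))$ with values in $\K$ which satisfies \eqref{eq:bochner} and \eqref{eq:strong}.
\end{proposition}

\begin{proof}
Step 1: extraction. By Proposition~\ref{prop:UI}, \eqref{eq:tight}, and a diagonal argument, there is a subsequence along which $f^n(t)$ converges weakly for every rational $t\ge0$. The limits inherit \eqref{eq:lipschitz}, so they extend to a $C_*$-Lipschitz map $f:[0,\infty)\to\K$. Approximating $t$ by rationals and using \eqref{eq:lipschitz} again, we obtain
\[
 f^n(t)\rightharpoonup f(t),\qquad f^n([t]_n)\rightharpoonup f(t)\qquad\text{in }L^1(X),\text{ for every }t\ge0 .
\]

Step 2: convergence of the collision form. Fix $s\ge0$ and a bounded Borel $\psi$, and write $g^n=f^n([s]_n)$ and $g=f(s)$. For finite $N$, the Borel function
\[
 k(x,x_1)=\frac12\int_0^1\int_{\Sph}aB_N\,\Delta\psi\,d\omega\,d\alpha
\]
is bounded. By weak convergence, for every $x$,
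\[
 \phi^n(x):=\int_Xk(x,x_1)g^n(x_1)\,dx_1\longrightarrow\phi(x):=\int_Xk(x,x_1)g(x_1)\,dx_1 .
\]
All these functions are bounded by $c=M_0\sup|k|$. Now
\[
 \mathcal Q_N(g^n)[\psi]-\mathcal Q_N(g)[\psi]=\int_X\phi\,(g^n-g)\,dx+\int_X(\phi^n-\phi)\,g^n\,dx .
\]
The first integral tends to zero. By \eqref{eq:tight}, the second is at most
\[
 L\int_{\{W\le R\}}|\phi^n-\phi|\,dx+2c\,U(L,s)+2c\,\frac{M_0+M_1+M_2}R
\]
in absolute value. Letting $n\to\infty$, by dominated convergence, and then $L,R\to\infty$ shows that it also tends to zero. Two applications of Lemma~\ref{lem:operator}(b) now give
\[
 \limsup_{n\to\infty}\bigl|\mathcal Q_n(g^n)[\psi]-\mathcal Q(g)[\psi]\bigr|\le8\kappa M_0M_2N^{\gamma-1}\norm\psi_\infty .
\]
Since $N$ is arbitrary and $\gamma<1$, we conclude that $\mathcal Q_n(g^n)[\psi]\to\mathcal Q(g)[\psi]$.

Step 3: the equation. Pair \eqref{eq:euler} with $\psi$. The time integrands are bounded by $C_*\norm\psi_\infty$, so Steps 1 and 2 give \eqref{eq:test} for $f$. By Lemma~\ref{lem:operator}, the map $s\mapsto\Q(f(s))$ is continuous in $L^1(X)$ and has norm at most $C_*$. The two sides of \eqref{eq:bochner} are therefore defined, and they agree against every $\psi$. This proves \eqref{eq:bochner}. Its integrand is continuous, so $f$ is $C^1$ and \eqref{eq:strong} holds.
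\end{proof}

\section{Conservation and propagation of moments}\label{sec:moments}

\begin{proposition}[Number, mass, and energy]\label{prop:conservation}
Let $f\in C([0,\infty);L^1(X))$ be nonnegative and satisfy \eqref{eq:test}, and suppose that $\int_XWf(t)\,dx$ is essentially bounded on bounded time intervals. Then, for all $t\ge0$,
\[
 M_0(f(t))=M_0,\qquad M_1(f(t))=M_1,\qquad M_2(f(t))\ge M_2 .
\]
In particular, every energy-dissipating solution satisfies \eqref{eq:conserve}.
\end{proposition}

\begin{proof}
The test $\psi=1$ gives the first identity. For the other two, note that $ab\,WW_1ff_1$ is integrable on $(0,t)\times\Gamma$.

Take $\psi=m\wedge R$. Then $|\Delta\psi|\le S\one_{\{S>R\}}$. As in \cite[Lemma~3.1]{LL2}, we use the identity $SE=mm_1|u|^2$. It gives
\[
 SE^\gamma\le S+SE\le m+m_1+2(m_1e+me_1)\le2WW_1 .
\]
By dominated convergence, the collision term in \eqref{eq:test} tends to zero as $R\to\infty$. Monotone convergence in the other two terms gives $M_1(f(t))=M_1$.

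Take $\psi=e\wedge R$. If $e+e_1\le R$, then $\Delta\psi=\Delta e=0$. Otherwise $\psi'+\psi_1'\ge R$ and $\psi+\psi_1\le R+e\wedge e_1$. Hence
\[
 \Delta\psi\ge-(e\wedge e_1)\one_{\{e+e_1>R\}},\qquad
 E^\gamma(e\wedge e_1)\le(1+e+e_1)(e\wedge e_1)\le2WW_1 .
\]
By dominated convergence, the collision term is bounded below by a quantity that tends to zero as $R\to\infty$. Thus $M_2(f(t))\ge M_2$.
\end{proof}

\begin{proposition}[Higher energy moments]\label{prop:higher}
Under \textnormal{(IC2)}, every energy-dissipating solution $f$ satisfies \eqref{eq:higher}.
\end{proposition}

\begin{proof}
For $R\ge1$, let $\Phi(r)=p\int_0^r(y\wedge R)^{p-1}\,dy$. The function $\Phi(e)-pR^{p-1}e$ is bounded. Since $\Delta e=0$ and $f$ conserves energy, \eqref{eq:test} also holds for $\psi=\Phi(e)$.

The function $\Phi$ is convex and vanishes at $0$, so $\Phi(e')+\Phi(e_1')\le\Phi(e+e_1)$. If $e_1\le e$, it follows that
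\[
 \Delta\psi\le\Phi(e+e_1)-\Phi(e)\le p2^{p-1}(e\wedge R)^{p-1}e_1,\qquad E^\gamma\le2^\gamma e^\gamma .
\]
Treating $e\le1$ and $e>1$ separately, we also have
\[
 e^\gamma(e\wedge R)^{p-1}\le1+e\,(e\wedge R)^{p-1}\le1+\Phi(e).
\]
The case $e\le e_1$ is symmetric. Therefore, on all of $\Gamma$,
\[
 E^\gamma\Delta\psi\le p2^{p-1+\gamma}\bigl[(1+\psi)e_1+(1+\psi_1)e\bigr].
\]
By \eqref{eq:test} and \eqref{eq:conserve}, the bounded function $H(t)=\int_X(1+\psi)f(t)\,dx$ satisfies
\[
 H(t)\le H(0)+K_p\int_0^tH(s)\,ds .
\]
Thus $H(t)\le H(0)\exp(K_pt)$. As $R\to\infty$ we have $\psi\uparrow e^p$, and \eqref{eq:higher} follows.
\end{proof}

\section{Uniqueness in the energy-dissipating class}\label{sec:unique}

\begin{proposition}[Uniqueness]\label{prop:unique}
Under \textnormal{(IC3)}, any two energy-dissipating solutions $f$ and $g$ with datum $f_0$ coincide.
\end{proposition}

\begin{proof}
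Fix $T>0$ and put $w=1+e$. Then $\Delta w=0$ and $E\le ww_1$. Proposition~\ref{prop:higher} with $p=1+\gamma$ gives
\[
 \Lambda:=\sup_{0\le t\le T}\int_Xw^{1+\gamma}\bigl(f(t)+g(t)\bigr)\,dx<\infty .
\]

Step 1: an identity for the difference. Let $h=f-g$ and $q=\Q(f)-\Q(g)\in L^1((0,T)\times X)$. By \eqref{eq:bochner}, we may choose Borel representatives with $h(t,x)=\int_0^tq(s,x)\,ds$ for almost every $x$ and all $t\le T$. Put $\sigma=\operatorname{sgn}h$. The chain rule for absolutely continuous functions gives $|h(t,x)|=\int_0^t(\sigma q)(s,x)\,ds$. Multiply by $w\wedge R$, integrate in $x$, and use $ff_1-gg_1=hf_1+gh_1$:
\[
 \int_X(w\wedge R)|h(t)|\,dx=\frac12\int_0^t\int_\Gamma aB\,\Delta\bigl((w\wedge R)\sigma\bigr)\,(hf_1+gh_1)\,ds .
\]
The increment is at most $2(w+w_1)\le4ww_1$ in absolute value. The integrand is thus dominated by $4ab\,(ww_1)^{1+\gamma}(ff_1+gg_1)$, which is integrable because $\Lambda<\infty$. Letting $R\to\infty$, we may replace $w\wedge R$ by $w$.

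Step 2: cancellation. Since $h\sigma=|h|$ and $\Delta w=0$,
\[
 h\,\Delta(w\sigma)\le|h|\,(w'+w_1'-w+w_1)=2|h|w_1 ,
\]
and likewise $h_1\Delta(w\sigma)\le2|h_1|w$. Using $E^\gamma\le w^\gamma w_1^\gamma$ and $w^\gamma\le w$, we obtain
\[
 \int_Xw|h(t)|\,dx\le\int_0^t\int_\Gamma aB\,\bigl(|h|w_1f_1+|h_1|wg\bigr)\,ds
 \le\kappa\Lambda\int_0^t\int_Xw|h(s)|\,dx\,ds .
\]
Gronwall's lemma gives $h=0$ on $[0,T]$, and $T$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be given by Proposition~\ref{prop:existence}. It satisfies \eqref{eq:bochner}, \eqref{eq:test}, and \eqref{eq:strong}. Since $f(t)\in\K$, Proposition~\ref{prop:conservation} gives \eqref{eq:conserve}. In particular $\int_XWf(t)\,dx$ is constant, so
\begin{align*}
 \int_XW|f(t)-f(s)|\,dx&=2\int_XW\bigl(f(t)-f(s)\bigr)_+\,dx\\
 &\le2RC_*|t-s|+2\int_{\{W>R\}}Wf(t)\,dx .
\end{align*}
Letting $s\to t$ and then $R\to\infty$ shows that $f$ is continuous in $L^1(X;W\,dx)$. Hence $f$ is an energy-dissipating solution in the sense of Definition~\ref{def:solution}, and (i) holds. Parts (ii) and (iii) are Propositions~\ref{prop:higher} and~\ref{prop:unique}.
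\end{proof}

\end{document}
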